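\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\Nich}{{\mathfrak B}}
\newcommand{\cx}{{\sf x}}
\newcommand{\cy}{{\sf y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\od}[1]{\langle #1\rangle}
\newcommand{\Res}{\mathop{\rm res}}
\newcommand{\proof}{\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf A classification of the scattering amplitudes\\[1mm]
of the nested Bethe ansatz}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
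Trigonometric Bethe equations and the relations between Drinfeld currents are governed
by a matrix of rational functions $S_{ij}(z)$. We find all functions which can occur in
this matrix if the transfer matrix eigenvalue is a finite sum of the usual form, in
particular if the current algebra has a nontrivial finite-dimensional highest weight
representation. We assume no bound on the degrees and no genericity of the parameters.
A diagonal entry is the amplitude of the XXZ model, the amplitude of the
Izergin--Korepin model, or an exceptional function attached to a primitive ninth root of
unity. An off-diagonal entry has degree at most one. Consequently, in each rank the
current algebras with such a representation lie in finitely many families, labelled by
Heckenberger's diagrams.
\end{abstract}

\section{Introduction}

Khoroshkin and Pakuliak \cite{KP}, following the method of \cite{EKhP}, obtained the
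off-shell Bethe vectors of $U_q(\widehat{\mathfrak{gl}}_N)$ from products of Drinfeld
currents. The Lie algebra enters their definition of a weight function through a matrix
of rational functions $S_{ij}(z)$. The same matrix gives the exchange relations of the
currents and the scattering amplitudes in the Bethe equations. In this paper we ask
which matrices can play this role.

Formally there is almost no restriction. Ding and Iohara \cite{DI} defined a current
algebra for arbitrary functions with $S_{ij}(z)S_{ji}(1/z)=1$. Its category $\mathcal O$,
coproduct and $R$-matrices have recently been developed by Negu\c{t} \cite{N}. The
restriction comes from finiteness. A lattice model has finitely many states per site, so
the eigenvalue of its transfer matrix should be a finite sum whose poles cancel by virtue
of the Bethe equations. This is the principle of Reshetikhin's analytic Bethe ansatz
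\cite{R,KS}, whose algebraic counterpart is the theory of $q$-characters \cite{FR}.

Earlier classifications assume a quasi-classical limit \cite{BD} or fix a small number of
states \cite{CFR}. Even for models with a single $U(1)$ charge, where the algebraic Bethe
ansatz was worked out in \cite{MM} for any number of states, we know of no previous bound
on the degree of the amplitude. The main difficulty lies at roots of unity, where zeros
and poles can cancel in many accidental ways.

We show that finiteness alone determines all possible amplitudes. Put
$\sigma_q(z)=(qz-1)/(z-q)$. Then every diagonal entry $S_{ii}$ is one of the functions
\begin{equation}\label{list}
\begin{array}{lll}
({\rm A})\qquad & \sigma_q(z)\,, & q\neq1\,,\\[1mm]
({\rm D}) & -\sigma_q(z)\,\sigma_{q^{-2}}(z)\,,\qquad & q^4\neq1\,,\\[1mm]
({\rm E}) & -\sigma_\eps(z)\,\sigma_{\eps^6}(z)\,, &
\eps\ \mbox{a primitive ninth root of unity}\,,
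\end{array}
\end{equation}
and each of them occurs (Theorem \ref{th1}). The first is the XXZ amplitude, with free
fermions at $q=-1$. The second is the Izergin--Korepin amplitude \cite{IK}. The third has
no continuous parameter, and its current algebra has a five-dimensional representation.
Every off-diagonal entry has at most one zero and one pole (Theorem \ref{th2}).

If the current algebra has a nontrivial finite-dimensional highest weight representation,
we say more. The whole matrix is then determined, up to trivial changes, by a diagram
from Heckenberger's list of finite root systems \cite{H} and by the types A, D, E of its
vertices (Theorem \ref{th3}). Thus the functional parameters of \cite{DI} reduce in each
rank to finitely many families with at most two essential parameters. Theorem \ref{th3}
is a necessary condition: we do not decide for every decorated diagram whether it occurs.

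The proofs rest on one inequality. Each homomorphism of abstract groups
$\chi:\CC^*\to\RR/\ZZ$ turns $S$ into real symmetric matrices, and finiteness bounds
their quadratic forms. For a quantum affine algebra and small $\chi(q)$ this bound is the
positivity of the Cartan matrix. Imposed for all $\chi$ at once, it is very restrictive.

In Section 2 we define the current algebra and the finite Bethe ansatz, and construct
representations for the functions \eqref{list}. Section 3 contains the inequality.
The amplitudes are classified in Section 4 and the matrices are treated in Section 5.
Two appendices contain the arithmetic part of the argument.

\section{Drinfeld currents and Bethe equations}

\subsection{The current algebra}

Let $I$ be a finite set of colors. A {\it scattering matrix} is a collection of rational
functions $S_{ij}(z)$, $i,j\in I$, finite and nonzero at $0$ and $\infty$, such that
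\begin{equation}\label{unit}
S_{ij}(z)\,S_{ji}(1/z)=1\,,\qquad S_{ii}(1)=-1\,.
\end{equation}
We join $i\ne j$ by an edge if $S_{ij}$ is not constant, and always assume that this
graph is connected.

The algebra $U(S)$ is generated by the modes of the currents $E_i(z)$, $F_i(z)$ and of
commuting series $K_i^\pm(z)$ in $z^{\mp1}$ with invertible constant terms. The relations
are
\begin{equation}\label{rel}
\begin{split}
K^\pm_i(z)F_j(w)&=S_{ij}(z/w)\,F_j(w)K_i^\pm(z)\,,\\
F_i(z)F_j(w)&=S_{ij}(z/w)\,F_j(w)F_i(z)\,,\\
[E_i(z),F_j(w)]&=\delta_{ij}\,\delta(z/w)\left(K_i^+(z)-K_i^-(z)\right),
\end{split}
\end{equation}
together with the first two relations for $E$ in place of $F$ and $S_{ij}^{-1}$ in place
of $S_{ij}$. In the first line $S_{ij}$ is expanded in $z^{\mp1}$, and in the second line
its denominator is cleared. No Serre relations are imposed.

A {\it weight singular vector} is a common eigenvector $u$ of the $K_i^\pm(z)$ killed by
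all $E_i(z)$. It is {\it nontrivial} if $K_i^+(z)u\neq K_i^-(z)u$ for some $i$. We say
that $U(S)$ is of {\it finite type} if it has a finite-dimensional module with a
nontrivial weight singular vector. Untwisted quantum affine algebras and $A_{2n}^{(2)}$
give examples. The other twisted algebras, in which some currents are series in $z^2$ or
$z^3$, lie outside our setting.

\subsection{The analytic Bethe ansatz}

Given functions $\lambda_i(z)$, the Bethe equations for variables $t^i_k$ are
$$
Y_i(t^i_k)=-1\,,\qquad\mbox{where}\quad
Y_i(z)=\lambda_i(z)\prod_{j,l}S_{ij}(z/t^j_l)\,.
$$
Let $\ZZ[X]$ denote the free abelian group with basis $[x]$, $x\in X$. Fix rational
functions $\psi_i(z)$, $i\in I$, finite and nonzero at $0$ and $\infty$. For
$v=\sum v_x[x]\in\ZZ[I\times\CC^*]$ set
$$
\psi_i^v(z)=\psi_i(z)\prod_{(j,h)}S_{ij}(z/h)^{v_{j,h}}\,.
$$
For $x=(i,g)$ let $n_x(v)$ be the order of the pole of $\psi_i^v$ at $g$, negative in the
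case of a zero. By \eqref{unit} it is constant on the {\it line} $v+\ZZ[x]$.

The analytic Bethe ansatz looks for an eigenvalue in the form
$$
\Lambda(z)=\prod_{j,l}\psi_j(t^j_l/z)\ \sum_v c_v\prod_{(i,g)}Y_i(gz)^{-v_{i,g}}\,.
$$
The term with index $v$ contains the factors $\psi^v_j(t^j_l/z)$. So the terms on a line
$v+\ZZ[x]$ have a pole of order $n_x(v)$ at $z=t^i_k/g$. They differ by powers of
$Y_i(gz)$, which equals $-1$ at this point. The condition for the cancellation of poles
is therefore
\begin{equation}\label{div}
\sum_{r\in\ZZ}c_{v+r[x]}\,y^r\quad\mbox{is divisible by}\quad(1+y)^{n_x(v)}
\qquad\mbox{whenever}\ n_x(v)>0\,.
\end{equation}

We say that $S$ {\it admits a finite Bethe ansatz} if there are functions $\psi_i$ and
nonnegative integers $c_v$ satisfying \eqref{div}, such that $\Sigma=\{v:c_v\neq0\}$ is
finite and some $\psi_i^v$, $v\in\Sigma$, is not constant.

\begin{lemma}\label{colors}
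In a finite Bethe ansatz, for every $i\in I$ some $\psi_i^v$, $v\in\Sigma$, is not
constant, and some line of color $i$ contains two points of $\Sigma$.
\end{lemma}
\proof A nonconstant $\psi_i^v$ has a pole $g$. By \eqref{div} the line $v+\ZZ[i,g]$
contains a second point $v'\in\Sigma$. If $j$ is adjacent to $i$, then
$\psi_j^{v'}/\psi_j^v$ is a nonzero power of $S_{ji}(z/g)$, so one of these two functions
is not constant. It remains to use connectedness. \qed

\subsection{From representations to the Bethe ansatz}

\begin{proposition}\label{char}
If $U(S)$ is of finite type, then $S$ admits a finite Bethe ansatz.
\end{proposition}
\proof The ansatz will be the $q$-character. We use local components of the currents,
as was done for quantum loop algebras in \cite{Y}.

Filter the submodule generated by the singular vector $u$ by the number of $F$'s applied
to $u$. The associated graded space is a finite-dimensional quotient of the Verma module
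$M$ with the same highest weight. Let $L$ be the quotient of $M$ by the submodule of all
$w$ such that $aw$ has zero $u$-component for every $a\in U(S)$. This is the largest
proper graded submodule, so $L$ is finite-dimensional.

For $i\in I$, $r\in\ZZ$ consider the derivation $F_i(z)\mapsto z^rF_i(z)$,
$E_i(z)\mapsto-z^rE_i(z)$ of $U(S)$, which kills the other generators. These derivations
induce commuting operators $H_{i,r}$ on $M$ with $H_{i,r}u=0$, and the $H_{i,r}$ descend
to $L$. For a Laurent polynomial $\phi$ let $F_i[\phi]$ be the constant term of
$\phi(z)F_i(z)$. Since $[H_{i,r},F_i[\phi]]=F_i[z^r\phi]$, the $\phi$ with $F_i[\phi]=0$
on $L$ form an ideal of finite codimension. Hence $F_i[\phi]$ is a finite sum of
operators $F_x[\phi]$, $x=(i,g)$, each depending only on a finite jet of $\phi$ at $g$.
The same holds for $E_i$.

It follows that $L=\bigoplus_vL_v$, where $H_{i,r}$ has the single eigenvalue
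$\sum_gv_{i,g}g^r$ on $L_v$. The operators $F_x$ and $E_x$ change $v$ by $[x]$ and $-[x]$,
and the $K_i^\pm$ preserve $v$. By the last relation in \eqref{rel}, $K_i^+(z)-K_i^-(z)$
is annihilated by a nonzero polynomial in $z$. So $K_i^\pm(z)$ are the expansions of one
rational function $K_i(z)$, and for $x=(i,g)$
\begin{equation}\label{loc}
\begin{split}
[E_x[\phi],F_x[\phi']]&=\Res_{z=g}\,\phi(z)\phi'(z)K_i(z)\frac{dz}z\,,\\
K_j(z)F_x[\phi]&=F_x[S_{ji}(z/\,\cdot\,)\phi]\,K_j(z)\,.
\end{split}
\end{equation}
Define $\psi_i$ by $K_i(z)u=\psi_i(z)u$. Some $\psi_i$ is not constant, since $u$ is
nontrivial. By \eqref{loc} the only eigenvalue of $K_i(z)$ on $L_v$ is $\psi^v_i(z)$.
Put $c_v=\dim L_v$.

To check \eqref{div}, fix $x=(i,g)$ and $v$ with $n=n_x(v)>0$. Regard
$\bigoplus_rL_{v+r[x]}$ as a graded module over the operators $E_x$, $F_x$ and the
coefficients of $K_i(z)$. An irreducible graded subquotient is generated by a vector $u'$
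killed by $E_x$, with $K_i(z)u'=\psi'(z)u'$, where $\psi'$ has a pole of order $n$ at $g$.
The dimension of its $k$-th component is the rank of the bilinear form given by the
scalar action of $E_x[\phi_k]\cdots E_x[\phi_1]F_x[\phi'_1]\cdots F_x[\phi'_k]$ on $u'$.
By \eqref{loc} this scalar is
$$
\sum_{\pi\in\mathfrak S_k}\ \Res_{z_1=\dots=z_k=g}\
\prod_{\substack{a<b\\ \pi(a)<\pi(b)}}S_{ii}(z_{\pi(a)}/z_{\pi(b)})\
\prod_a\phi_a(z_{\pi(a)})\,\phi'_a(z_a)\,\psi'(z_a)\frac{dz_a}{z_a}\,.
$$
Put $\omega=1-S_{ii}$. Then $\omega(1)=2$ and $S_{ii}(z)=-\omega(z)/\omega(1/z)$, so the
first product equals
$$
(-1)^{k(k-1)/2}\,{\rm sgn}(\pi)\prod_{a<b}
\frac{\omega(z_{\pi(a)}/z_{\pi(b)})}{\omega(z_b/z_a)}\,.
$$
The numerator and the denominator are invertible germs. We absorb them into the functions
of $k$ variables $\prod\phi_a$ and $\prod\phi'_a$ respectively. What remains is the $k$-th
exterior power of the form $\Res_{z=g}\phi\phi'\psi'dz/z$, which has rank $n$. Thus every
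irreducible subquotient contributes $(1+y)^n$ times a power of $y$ to \eqref{div}. \qed

\subsection{Three representations}

\begin{proposition}\label{exist}
For each function $S$ in \eqref{list} the algebra $U(S)$ with one color is of finite type.
\end{proposition}
\proof Define points $g_1,\dots,g_N$ and a function $\psi^0$ as follows:
$$
\begin{array}{lll}
({\rm A})\quad & (g_k)=(1)\,, & \psi^0=(z-q)/(z-1)\,;\\
({\rm D}) & (g_k)=(1,q)\,, & \psi^0=(z-q^{-2})/(z-1)\,;\\
({\rm E}) & (g_k)=(1,\eps^6,\eps^7,\eps^4)\,,\quad & \psi^0=(z-\eps)/(z-1)\,.
\end{array}
$$
Put $\psi^k(z)=\psi^{k-1}(z)S(z/g_k)$. Up to constant factors, $\psi^1,\dots,\psi^N$ are
\begin{align*}
&({\rm A})\quad \frac{z-q^{-1}}{z-1}\,;\qquad\qquad
({\rm D})\quad \frac{(z-q^{-1})(z-q^2)}{(z-1)(z-q)}\,,\quad\frac{z-q^3}{z-q}\,;\\
&({\rm E})\quad \frac{(z-\eps^3)(z-\eps^8)}{(z-1)(z-\eps^6)}\,,\quad
\frac{(z-\eps^5)(z-\eps^8)}{(z-\eps^6)(z-\eps^7)}\,,\quad
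\frac{(z-\eps)(z-\eps^5)}{(z-\eps^7)(z-\eps^4)}\,,\quad
\frac{z-\eps^3}{z-\eps^4}\,.
\end{align*}
So the poles of $\psi^k$ are simple and lie at $g_k$ and $g_{k+1}$, when these are
defined. Let $r_k=\Res_{z=g_k}\psi^{k-1}dz/z$. Since $S(1)=-1$, the corresponding residue
of $\psi^k$ is $-r_k$. On the space with basis $u_0,\dots,u_N$ set
$$
K^\pm(z)u_k=\psi^k(z)u_k\,,\quad F(z)u_{k-1}=\delta(z/g_k)u_k\,,\quad
E(z)u_k=r_k\delta(z/g_k)u_{k-1}\,,
$$
and $E(z)u_0=F(z)u_N=0$. The first and third relations in \eqref{rel} follow at once. In
the exchange relations both sides vanish, because every ratio $g_{k+1}/g_k$ is a pole
of $S$. \qed

\section{A positivity condition}

In this section we fix a finite Bethe ansatz for $S$.

\subsection{Configurations and their lengths}

Let $D_{ij}(g)$ be the order of the pole of $S_{ij}$ at $g$. Then
$$
\sum_gD_{ij}(g)=0\,,\qquad D_{ji}(g^{-1})=-D_{ij}(g)\,,
$$
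and adding $[j,h]$ to $v$ changes $n_{i,gh}(v)$ by $D_{ij}(g)$.

Let $X\subset I\times\CC^*$. A {\it configuration over $X$} is a nonempty set
$Z\subset\Sigma$ which lies in one coset of $\ZZ[X]$ and contains
$\Sigma\cap(v+\ZZ[x])$ for all $v\in Z$, $x\in X$. For $Y\subset X$ the {\it slices}
$Z\cap(v+\ZZ[Y])$, $v\in Z$, are configurations over $Y$. Put $|v|=\sum_xv_x$. The
{\it length} of $Z$ is
$$
\ell(Z)=\max_{v\in Z}|v|-\min_{v\in Z}|v|\,.
$$
Suppose that $X=\{i\}\times g\Gamma$ is a coset of a subgroup $\Gamma\subset\CC^*$. The
number $n(Z)=\sum_{x\in X}n_x(v)$ does not depend on $v\in Z$, since
$\sum_{h\in\Gamma}D_{ii}(h)=0$. Poles are always counted with multiplicity.

\begin{lemma}\label{length}
Let $Z$ be a configuration over $X=\{i\}\times g\Gamma$.

\noindent (i) We have $\ell(Z)\geq n(Z)$.

\noindent (ii) If $\Gamma$ contains exactly one pole of $S_{ii}$, then
$\ell(Z)\geq2n(Z)$.
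\end{lemma}
\proof Take a point of $Z$ as the origin, so that $Z\subset\ZZ[X]$ and
$n_x(v)=w_x+\sum_yb_{xy}v_y$ with a skew-symmetric matrix $b$. We may replace $X$ by a
finite subset which contains every $x$ such that $v_x\ne0$ or $n_x(v)\neq0$ for some
$v\in Z$.

(i) The argument is modelled on convexity along broken lines \cite{GHKK}. Number the
elements of $X$ by $1,\dots,N$ so that the sum of $b_{rl}$ over all pairs $l<r$ is
maximal. Moving $r$ to the first place cannot increase this sum, so
$\sum_{l<r}b_{rl}\geq0$ for every $r$. Consider the linear forms
$$
\gamma_r(v)=|v|-\sum_{l\leq r}\bigl(n_l(v)-w_l\bigr)\,,\qquad r=0,\dots,N\,.
$$
Then $\gamma_{r-1}([r])\geq1$, and $\gamma_0(v)=\gamma_N(v)=|v|$ on $Z$. Let $\theta_t$,
$t\in\RR$, be a continuous path of linear forms with velocity $\gamma_0$ for $t<1$,
$\gamma_r$ for $r<t<r+1$, and $\gamma_N$ for $t>N$. Choose the constants of integration
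so that $\theta_r([r])=0$ for all $r$.

The function $h(t)=\max_{v\in Z}\theta_t(v)$ is piecewise linear, and convex on each
interval free of the points $1,\dots,N$. Its slopes at $-\infty$ and $+\infty$ are
$\min|v|$ and $\max|v|$. At $t=r$ the maximum is attained at all points of $Z$ on some
line of direction $[r]$. Let $v'$ and $v''$ be the lowest and highest of them. By
\eqref{div}, $v''_r-v'_r\geq\max(n_r(v''),0)$. Therefore
$$
h'(r+0)-h'(r-0)\ \geq\ \gamma_r(v'')-\gamma_{r-1}(v')\ \geq\
(v''_r-v'_r)-n_r(v'')+w_r\ \geq\ w_r\,.
$$
Summing over $r$, we get $\ell(Z)\geq\sum w_r=n(Z)$.

(ii) Let $q$ be the pole and $d$ its multiplicative order. By \eqref{unit}, $d\geq3$. If
$d$ is finite, we take for $X$ a finite union of cosets of $q^\ZZ$. The quiver of $b$ is
then a disjoint union of oriented $d$-cycles. If $d$ is infinite, we take long segments
of such cosets and close them up into cycles of a common finite length, again denoted by
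$d$. This does not change the numbers $n_x(v)$, $v\in Z$. On each cycle
$n_l(v)=w_l+v_{l-1}-v_{l+1}$.

As in the work of Hernandez and Leclerc \cite{HL}, we view a $q$-character as an element
of a cluster algebra. Take the cluster algebra of this quiver with initial variables
$\cx_l$ and principal coefficients $\cy_l$. Put $\hat\cy_l=\cy_l\cx_{l-1}/\cx_{l+1}$ and
$$
P=\sum_{v\in Z}c_v\prod_l\cy_l^{v_l}\,\cx_l^{-n_l(v)}\,.
$$
By \eqref{div}, for $n>0$ the coefficient of $\cx_l^{-n}$ in $P$ is divisible by
$(1+\hat\cy_l)^n$. So $P$ is a Laurent polynomial in the initial cluster and in all
adjacent clusters. An oriented $d$-cycle is mutation equivalent to a Dynkin quiver of
type $D_d$ \cite{FZ}. For a mutation acyclic seed of full rank, every element which is
Laurent in the initial and the adjacent clusters belongs to the cluster algebra
\cite[Corollaries 1.9 and 1.19]{BFZ}. Hence $P$ is a polynomial in the cluster variables
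over $\ZZ[\cy_l^{\pm1}]$.

The non-initial cluster variables of a $d$-cycle correspond to its uniserial
representations of dimensions $1,\dots,d-1$, and are computed from them by the formula
of \cite{DWZ}. With
$\Phi_{l,r}=1+\hat\cy_l+\hat\cy_l\hat\cy_{l+1}+\dots+\hat\cy_l\cdots\hat\cy_{l+r-1}$,
the $d^2$ cluster variables are
$$
\cx_l\,,\qquad \cx_{l+r}\,\cx_l^{-1}\,\Phi_{l,r}\quad(1\leq r\leq d-2)\,,\qquad
\cx_l^{-1}\,\Phi_{l,d-1}\,.
$$
They are homogeneous in $\cx$ of degrees $1$, $0$, $-1$, while $P$ has degree $-n(Z)$.
We may assume that $n(Z)>0$. Then $P$ is a combination of monomials, each with at least
$n(Z)$ factors of the third kind. Put all $\cx_l=1$ and all $\cy_l=y$. We see that the
nonzero Laurent polynomial $\sum_{v\in Z}c_vy^{|v|}$ is divisible by
$(1+y+\dots+y^{d-1})^{n(Z)}$. Thus $\ell(Z)\geq(d-1)n(Z)$. \qed

\subsection{The inequality}

Define two functions on $\RR/\ZZ$ by
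$$
s(t)=1-2t\quad(0<t<1)\,,\qquad s(0)=0\,;\qquad\quad
B(t)=\tfrac12\,t(t-1)\quad(0\leq t\leq1)\,.
$$
The function $s$ is odd and $B$ is even and continuous. Away from $0$ we have $B'=-s/2$
and $B''=1$. At $0$ the slope of $B$ drops by $1$.

By a {\it character} we mean any homomorphism $\chi:\CC^*\to\RR/\ZZ$, not necessarily
continuous. Since $\RR/\ZZ$ is divisible, every character of a subgroup extends to
$\CC^*$. Given $\chi$ and $\tau=(\tau_i)\in(\RR/\ZZ)^I$, assign to $x=(i,g)$ the point
$t_x=\chi(g)+\tau_i$. We call $\tau$ {\it generic} if two conditions hold. First,
$\chi(g)+\tau_i-\tau_j\neq0$ whenever $i\neq j$ and $D_{ij}(g)\ne0$. Second,
$t_x\neq t_y$ whenever $x$, $y$ have different colors and each is a zero or a pole of
some $\psi^v$, $v\in\Sigma$. These conditions exclude finitely many values of each
difference $\tau_i-\tau_j$.

For a subgroup $\Gamma\subset\CC^*$ define a real symmetric matrix
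\begin{equation}\label{C}
C_{ij}=\frac12\sum_{g\in\Gamma}D_{ij}(g)\,s\bigl(\chi(g)+\tau_i-\tau_j\bigr)\,.
\end{equation}
Let $J\subset I$. We call a configuration $Z$ over $X=J\times g_0\Gamma$ {\it essential}
in either of the following cases:
\begin{itemize}
\item[(a)] $J$ has one element and $n(Z)>0$;
\item[(b)] $\Gamma=\CC^*$, and each point of $Z$ lies on a line which contains another
point of $Z$.
\end{itemize}
For every nonempty $J$ there is a configuration of the kind (b). Indeed, by Lemma
\ref{colors} some line with color in $J$ contains two points of $\Sigma$, and we take the
smallest configuration over $J\times\CC^*$ containing them.

\begin{proposition}\label{main}
Let $Z$ be an essential configuration over $J\times g_0\Gamma$, let $\chi$ be a character
and $\tau$ generic. Let $p>0$ be such that $\ell(Z')\geq p\,n(Z')$ for every slice $Z'$ of
$Z$ over a coset of $\Gamma\cap\ker\chi$ of one color. If the matrix $(C_{ij})_{i,j\in J}$
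has an eigenvector $\xi$ with positive entries and eigenvalue $\mu$, then $p\,|\mu|<1$.
\end{proposition}
\proof Changing the signs of $\chi$ and $\tau$ changes the sign of $C$. So it suffices to
derive a contradiction from $p\mu\geq1$. To each $v\in Z$ we attach the continuous
function
$$
\varphi_v(t)=\sum_{x=(i,g)\in X}\bigl(\xi_i\,n_x(v)\,B(t-t_x)+\beta_i\,v_x\bigr)\,,
\qquad t\in\RR/\ZZ\,.
$$
Adding $[y]$, where $y\in X$ has color $j$, changes $\varphi_v(t)$ by $G_j(t-t_y)$, with
$$
G_j(t)=\beta_j+\sum_{i\in J}\xi_i\sum_{g\in\Gamma}D_{ij}(g)\,
B\bigl(t-\chi(g)-\tau_i+\tau_j\bigr)\,.
$$
We choose the constants $\beta_j$ so that $G_j(0)=0$. The summands which have a corner at
$t=0$ have $i=j$, and they cancel in pairs $g,g^{-1}$. Hence $G_j$ is differentiable at
$0$, and
\begin{equation}\label{G}
G_j(0)=0\,,\qquad G_j'(0)=\sum_{i\in J}\xi_iC_{ij}=\mu\,\xi_j\,.
\end{equation}
Between its corners $\varphi_v$ is a strictly convex quadratic function in the case (a)
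and a linear function in the case (b).

Let $M$ be the maximum of $\varphi_v(t)$ over all $v\in Z$ and all $t$. Among the $v$ for
which it is attained, choose one with the largest $|v|$. The function $\varphi_v$ is not
constant. This is clear in the case (a). In the case (b), take $v+r[y]\in Z$ with
$r\neq0$. If $\varphi_v$ were constant, then by \eqref{G} the function
$\varphi_{v+r[y]}(t)=M+rG_j(t-t_y)$ would exceed $M$ on one side of $t_y$.

So there is a point $t$ such that $\varphi_v(t)=M$ and $\varphi_v<M$ immediately to the
right of $t$. By convexity $\varphi'_v(t+0)<0$, whereas $\varphi_v'(t-0)\geq0$. Thus $t$
is a corner. Since $\tau$ is generic, only one color $j$ contributes to the corners at
$t$ of the functions attached to $Z$. Let $Z'$ be the slice through $v$ over the coset
$\{x=(j,g)\in X:\ t_x=t\}$. Then
$$
\varphi'_v(t-0)=\varphi'_v(t+0)+\xi_j\,n(Z')\,,\qquad n(Z')>0\,.
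$$
By \eqref{G}, $\varphi_{v'}(t)=M$ for all $v'\in Z'$, so $|v'|\leq|v|$ by the choice of
$v$. Hence some $v'\in Z'$ has $|v|-|v'|=\ell(Z')\geq p\,n(Z')$. For this point \eqref{G}
gives
$$
\varphi'_{v'}(t-0)=\varphi'_v(t-0)-\mu\xi_j\bigl(|v|-|v'|\bigr)
\leq\varphi'_v(t+0)+\xi_j\,n(Z')(1-p\mu)<0\,.
$$
So $\varphi_{v'}$ exceeds $M$ immediately to the left of $t$, a contradiction. \qed

\begin{corollary}\label{pos}
Let $C$ be the matrix \eqref{C} for $\Gamma=\CC^*$, any character $\chi$ and generic
$\tau$. For every nonzero vector $\xi$ with nonnegative entries
\begin{equation}\label{ineq}
\Bigl|\sum_{i,j}C_{ij}\,\xi_i\xi_j\Bigr|<\sum_i\xi_i^2\,.
\end{equation}
\end{corollary}
\proof Take a point $\xi$ of maximum or minimum of the quadratic form on the nonnegative
part of the unit sphere, and let $J$ be its support. Then $\xi$ is an eigenvector of
$(C_{ij})_{i,j\in J}$, and the eigenvalue is the extremal value. By Lemma
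\ref{length}(i) we can apply Proposition \ref{main} with $p=1$. \qed

For example, an untwisted quantum affine algebra has, up to constants,
$S_{ij}=\sigma_{q^{(\alpha_i,\alpha_j)}}$. Let $\chi(q)$ be small and positive and let the
$\tau_i$ be well separated. Then $\delta_{ij}-C_{ij}=2\chi(q)(\alpha_i,\alpha_j)$, and
\eqref{ineq} is the positivity of the Cartan matrix.

\section{Classification of the amplitudes}

\subsection{One color}

By \eqref{unit}, a diagonal entry with poles $q_1,\dots,q_m$ has the form
\begin{equation}\label{form}
S_{ii}(z)=(-1)^{m+1}\prod_{a=1}^m\sigma_{q_a}(z)\,,\qquad
q_aq_b\neq1\quad\mbox{for all}\ a,b\,.
\end{equation}
The following statement is proved in Appendix \ref{appB}.

\begin{proposition}\label{arith}
Let $q_1,\dots,q_m\in\CC^*$ satisfy $q_aq_b\neq1$ for all $a,b$. For a character $\chi$
put
$$
f(\chi)=\sum_as\bigl(\chi(q_a)\bigr)\,,\qquad k(\chi)=\#\{a:\ \chi(q_a)=0\}\,.
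$$
Suppose that $|f(\chi)|<1$ for all $\chi$, and that $|f(\chi)|<1/2$ whenever $k(\chi)$ is
odd. Then either $m\leq1$, or $m=2$ and $\{q_1,q_2\}$ is $\{q,q^{-2}\}$ or
$\{\eps,\eps^6\}$ with $\eps$ a primitive ninth root of unity.
\end{proposition}

\begin{proposition}\label{diag}
If a scattering matrix admits a finite Bethe ansatz, then all its diagonal entries belong
to the list \eqref{list}.
\end{proposition}
\proof Fix a color $i$. We prove the following by induction on $m$. {\it If a subgroup
$\Gamma$ contains exactly $m$ poles $q_1,\dots,q_m$ of $S_{ii}$, and there is an essential
configuration over a coset $\{i\}\times g_0\Gamma$, then these poles satisfy the conclusion
of Proposition \ref{arith}. In particular $m\leq2$.}

Let $\chi$ be a character. Then $C_{ii}=f(\chi)$, and $\Gamma\cap\ker\chi$ contains
exactly $k=k(\chi)$ poles. Proposition \ref{main} with $p=1$ gives $|f(\chi)|<1$. Now let
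$k$ be odd. If $k=m$, then $f(\chi)=0$. If $k=1$, we may take $p=2$ by Lemma
\ref{length}(ii). If $3\leq k<m$, then by the induction hypothesis every slice $Z'$ over a
coset of $\Gamma\cap\ker\chi$ has $n(Z')\leq0$, and again we may take $p=2$. In all cases
$|f(\chi)|<1/2$, and Proposition \ref{arith} applies.

It remains to take $\Gamma=\CC^*$ and use \eqref{form}. The case $m=0$ gives
$-1=\sigma_{-1}$. For the poles $q,q^{-2}$ the condition in \eqref{form} means $q^4\ne1$.
\qed

Propositions \ref{char}, \ref{exist} and \ref{diag} together give a complete answer for
the Bethe ansatz with one level.

\begin{theorem}\label{th1}
Let $S(z)$ be a rational function, finite and nonzero at $0$ and $\infty$, with
$S(z)S(1/z)=1$ and $S(1)=-1$. The following are equivalent:

\noindent (i) $S$ admits a finite Bethe ansatz;

\noindent (ii) the algebra $U(S)$ is of finite type;

\noindent (iii) $S$ is one of the functions \eqref{list}.
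\end{theorem}

The letters in \eqref{list} refer to simple singularities. Rescaling the variables by the
poles of $S$ preserves $x^N$ in the case (A) with $q^N=1$, $x^2y$ in the case (D), and the
$E_7$ polynomial $y^3+x^3y$ in the case (E). As functions of noncommuting variables these
polynomials appear in gauge theory dualities \cite{KL} and in the study of threefold flops
\cite{BW}. This analogy suggested the answer, but is not used in the proof.

\subsection{Several colors}

\begin{theorem}\label{th2}
Let $S$ be a scattering matrix which admits a finite Bethe ansatz. Then every $S_{ii}$
belongs to the list \eqref{list}, and every $S_{ij}$, $i\neq j$, is either constant or
proportional to $(z-b_{ij})/(z-a_{ij})$ with $a_{ij}\neq b_{ij}$.
\end{theorem}
\proof The first statement is Proposition \ref{diag}. Fix $i\ne j$ and a character $\chi$,
and take $\Gamma=\CC^*$ in \eqref{C}. Since $\sum_gD_{ij}(g)=0$, the entry $C_{ij}$ is a
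step function of $u=\tau_i-\tau_j$. Its jump at $u$ is the integer
$\sum_{\chi(g)=-u}D_{ij}(g)$. The entries $C_{ii}$, $C_{jj}$ do not depend on $\tau$, and
\eqref{ineq} gives
$$
|C_{ii}+C_{jj}+2C_{ij}(u)|<2
$$
for all but finitely many $u$. So the values of $C_{ij}(u)$ differ by integers and lie in
an open interval of length $2$. Hence, away from its jumps, $C_{ij}$ is a constant plus
the indicator function of a union of arcs $\Omega$. Therefore
$$
\widehat D(\chi):=\sum_gD_{ij}(g)\,e^{-2\pi{\rm i}\chi(g)}
=\int e^{2\pi{\rm i}u}\,dC_{ij}(u)=-2\pi{\rm i}\int_\Omega e^{2\pi{\rm i}u}\,du\,.
$$
The modulus of the last integral is largest for a half circle, where it equals $1/\pi$.
Thus $|\widehat D(\chi)|\leq2$ for every $\chi$.

Regard $\widehat D$ as a function on the compact dual of the group generated by the zeros
and poles of $S_{ij}$. It is continuous and vanishes at $\chi=0$. By Parseval's identity
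$$
\sum_gD_{ij}(g)^2=\int|\widehat D(\chi)|^2\,d\chi<4\,.
$$
The $D_{ij}(g)$ are integers with zero sum. So either all of them vanish, or one equals
$1$, another equals $-1$, and the rest vanish. \qed

Condition \eqref{div} involves only divisors, and a finitely generated subgroup of the
additive group $\CC$ embeds into $\CC^*$. So Theorem \ref{th2} also applies to rational
Bethe equations. There the case (E) does not occur, since $\CC$ has no torsion.

\section{Relation to Heckenberger's list}

Put $q_{ij}=S_{ij}(\infty)$. The {\it diagram} of $S$ has vertices $i\in I$ with labels
$q_{ii}$, and an edge with label $q_{ij}q_{ji}$ whenever this number differs from $1$. Let
$\Nich$ be the Nichols algebra with diagonal braiding $(q_{ij})$. We use two results.
\begin{itemize}
\item[(1)] If $\Nich$ has finite Gelfand--Kirillov dimension, then its root system is
finite. This is the main theorem of Angiono and Garc\'\i a Iglesias \cite{AG}.
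\item[(2)] The connected diagrams with finite root system are listed by Heckenberger
\cite{H}. In each rank they form finitely many families with at most two continuous
parameters. Every cycle in such a diagram is a triangle, and the product of the three edge
labels of a triangle is $1$.
\end{itemize}
Call two scattering matrices {\it equivalent} if they differ by a substitution
$$
S_{ij}(z)\mapsto\nu_{ij}\,S_{ij}(z\,d_i/d_j)\,,\qquad \nu_{ij}\nu_{ji}=\nu_{ii}=1\,.
$$
It rescales the Bethe variables and changes the functions $\lambda_i$ accordingly.

\begin{theorem}\label{th3}
Let $|I|\geq2$ and let $U(S)$ be of finite type.

\noindent (i) The diagram of $S$ is connected and belongs to Heckenberger's list.

\noindent (ii) Up to equivalence, $S$ is determined by its diagram and by the types
{\rm A, D, E} of its diagonal entries. In particular each diagram carries at most
$3^{|I|}$ such matrices.
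\end{theorem}
\proof (i) By Proposition \ref{char}, Theorem \ref{th2} applies. If $S_{ij}$, $i\ne j$, is
not constant, then
$$
q_{ij}q_{ji}=S_{ij}(\infty)/S_{ij}(0)=a_{ij}/b_{ij}\neq1\,.
$$
So the diagram has the same edges as the graph of $S$.

Take the module $L$ from the proof of Proposition \ref{char}, with its $\ZZ^I$-grading.
Let $e_i$, $f_i$, $k^\pm_i$ be the zero modes of $E_i$, $F_i$, $K_i^\pm$. They satisfy
$$
k_i^+f_j=q_{ij}f_jk_i^+\,,\qquad k_i^-f_j=q_{ji}^{-1}f_jk_i^-\,,\qquad
[e_i,f_j]=\delta_{ij}(k_i^+-k_i^-)\,,
$$
and the inverse relations for $e_j$. These are the relations of the Drinfeld double
$\mathcal U$ of $\Nich$, except for the relations of $\Nich$ itself \cite{H2}. Let $W$ be
the direct sum of the graded composition factors of $L$ over the zero modes. Each factor
is an irreducible graded highest weight module, so it is determined by its highest weight.
By the triangular decomposition, $\mathcal U$ has such a module with any highest weight.
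Hence $W$ is a $\mathcal U$-module.

Every $f_i$ acts nontrivially on $W$. Indeed, take $j$ adjacent to $i$. By Lemma
\ref{colors} and the end of the proof of Proposition \ref{char}, there are two nonzero
spaces $L_v$ and $L_{v+[j,g]}$. The eigenvalues of $k_i^+/k_i^-$ on them differ by the
factor $q_{ij}q_{ji}\neq1$. So $[e_i,f_i]\neq0$ on $W$.

Choose a weight basis of $W$. Restrict its matrix coefficients $t_{ab}$ to the Hopf
subalgebra of $\mathcal U$ generated by the $f_i$ and $(k_i^+)^{\pm1}$, and let
$\mathcal A$ be the algebra which they generate. Each $t_{ab}$ is the product of a
homogeneous element of the graded dual $\Nich^*$ and a character of the group generated by
the $k_i^+$. Since all $f_i\neq0$ on $W$, every generator of $\Nich^*$ of degree one occurs
in this way. The algebra $\Nich^*$ is generated in degree one and has the same Hilbert
series as $\Nich$. So the products of $k$ elements $t_{ab}$ span a space of dimension at
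least $\dim\Nich_k$.

We show that $\mathcal A$ has polynomial growth by the usual argument for quantized
function algebras, cf. \cite[I.8]{BG}. The $R$-matrix of the double acts on $W\otimes W$.
Its diagonal entries are nonzero. For a suitable sign of the total degree $\deg$ on $W$,
its other entries strictly raise the degree of the first factor. The relation
$R\,t_1t_2=t_2t_1R$ then says that $t_{cd}t_{ab}$ is a multiple of $t_{ab}t_{cd}$, modulo
quadratic monomials with a factor $t_{a'b'}$ such that
$\deg a'-\deg b'<\deg a-\deg b$. List the $t_{ab}$ as $u_1,u_2,\dots$ in weakly increasing
order of $\deg a-\deg b$, and give $u_r$ the weight $1-2^{-r}$. For $r<r'$ the product
$u_{r'}u_r$ is then a multiple of $u_ru_{r'}$ modulo quadratic monomials of smaller weight.
Hence the ordered monomials of length $k$ span all products of length $k$. So
$\dim\Nich_k$ grows at most polynomially, and (i) follows from (1).

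(ii) In the three cases of \eqref{list} the label $q_{ii}$ equals $q$, $-q^{-1}$ and
$-\eps^7$. So the label and the type determine $S_{ii}$. An off-diagonal entry is
determined up to a constant by the edge label and the pole $a_{ij}$.

We claim that $a_{12}a_{23}a_{31}=1$ for every triangle with vertices $1,2,3$. The group
generated by all $a_{ij}$, $b_{ij}$ is finitely generated with cyclic torsion, so some
character $\chi$ is injective on it. Let $r_i\in(0,1)$ represent
$\chi(b_{i,i+1}/a_{i,i+1})$, with indices taken modulo $3$. By (2), $r_1+r_2+r_3$ is $1$
or $2$. Changing the sign of $\chi$ if necessary, we assume that it is $1$. Let
$x_i\in(0,1)$ represent $\chi(a_{i,i+1})+\tau_i-\tau_{i+1}$. Then
$$
C_{i,i+1}=r_i\quad\mbox{if}\ x_i<1-r_i\,,\qquad\quad
C_{i,i+1}=r_i-1\quad\mbox{if}\ x_i>1-r_i\,.
$$
As $\tau$ varies, the only constraint on the $x_i$ is
$x_1+x_2+x_3\equiv\chi(a_{12}a_{23}a_{31})$ modulo $1$. The triples with all $x_i<1-r_i$
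have sums filling the interval $(0,2)$. Those with all $x_i>1-r_i$ have sums filling
$(2,3)$. If $a_{12}a_{23}a_{31}\neq1$, both kinds occur for generic $\tau$. The two values
of $\sum_{i,j=1}^3C_{ij}$ then differ by $6$. This contradicts \eqref{ineq}, and the claim
follows.

Let $S'$ be another matrix of finite type with the same diagram. Since $a_{ij}a_{ji}$ is
the edge label, the ratios $a'_{ij}/a_{ij}$ form a $1$-cochain on the graph. By the claim
and (2), its product over every cycle is $1$. So it is a coboundary and is removed by a
choice of the $d_i$. The remaining constants are the $\nu_{ij}$. \qed

The converse of (i) is false, because \eqref{ineq} is a further restriction. For two
colors it gives $r^2<(1-C_{11})(1-C_{22})$, where $r\in(0,1)$ represents
$-\chi(q_{12}q_{21})$. Take the diagram from \cite{H} with $q_{11}=\zeta^4$, $q_{22}=-1$
and edge label $\zeta^{-1}$, where $\zeta$ has order $12$. Here $S_{22}=-1$, so
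$C_{22}=0$. If $S_{11}$ is of type A, then $\chi(\zeta)=5/6$ gives $25/36<2/3$. If it is of
type D, then $\chi(\zeta)=2/3$ gives $4/9<1/3$. Both inequalities fail, and type E needs a
label of order $18$. So this diagram carries no finite Bethe ansatz.

\appendix

\section{Independence of the sawtooth functions}\label{appA}

Let $\Gamma\subset\CC^*$ be a finitely generated group, and equip its dual with the Haar
measure. A divisor $A=\sum A(g)[g]\in\ZZ[\Gamma]$ is {\it odd} if $A(g^{-1})=-A(g)$. Put
$$
f_A(\chi)=\frac12\sum_gA(g)\,s\bigl(\chi(g)\bigr)\,,\qquad \od g=[g]-[g^{-1}]\,.
$$
For finite cyclic groups the next lemma and its proof underlie the terminal lemma of
Morrison and Stevens \cite{MS}.

\begin{lemma}\label{indep}
If $A$ is odd and $f_A(\chi)=0$ for almost all $\chi$, then $A=0$.
\end{lemma}
\proof The series $s(t)=\sum_{n\neq0}e^{2\pi{\rm i}nt}/(\pi{\rm i}n)$, summed
symmetrically, converges boundedly. So the vanishing of the Fourier coefficient of $f_A$
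at $h\in\Gamma$ means that
$$
\sum_{g'}A(g')\sum_{n\neq0,\ (g')^n=h}\frac1n=0\,.
$$
Suppose that $A\neq0$. Choose $g$ in its support so that $g^\ZZ$ is maximal under
inclusion. If $h$ generates $g^\ZZ$, then only generators $g'$ of $g^\ZZ$ contribute to the
sum. If $g$ has infinite order, the choice $h=g$ gives $2A(g)=0$, a contradiction.

Let $g$ have order $M$. For $u$ prime to $M$ write $A(g^u)=\sum_\eta A_\eta\,\eta(u)$,
where $\eta$ runs over the odd Dirichlet characters modulo $M$. The choice $h=g^u$ gives
$\sum_\eta A_\eta L(1,\bar\eta)\,\eta(u)=0$ for all $u$. By Dirichlet's theorem
$L(1,\bar\eta)\neq0$. So all $A_\eta$ vanish and $A(g)=0$, again a contradiction. \qed

\section{Proof of Proposition \ref{arith}}\label{appB}

We use the distribution relation $\sum_{l\bmod n}s(t+l/n)=s(nt)$. Let
$\kappa(j)\in\{0,\pm1\}$ be congruent to $j$ modulo $3$, so that $s(j/3)=\kappa(j)/3$. Let
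$\GG_N$ be the group of $N$-th roots of unity, with characters
$\chi_d(e^{2\pi{\rm i}r})=dr$. Define an operation on divisors by $j_*[g]=[g^j]$. Then
$f_{j_*A}(\chi)=f_A(j\chi)$. For $L\geq1$ put
$$
A_L=\sum_{j\bmod3L}\kappa(j)\,[e^{2\pi{\rm i}j/3L}]\,.
$$
By the distribution relation,
\begin{equation}\label{AL}
f_{A_L}(\chi_d)=\sum_{l\bmod L}s\Bigl(\frac d{3L}+\frac{dl}L\Bigr)
=\frac\gamma3\,\kappa(d/\gamma)\,,\qquad\gamma=\gcd(d,L)\,.
\end{equation}

\begin{lemma}\label{three}
Let $3\,|\,N$, and let $A\in\ZZ[\GG_N]$ satisfy $j_*A=\kappa(j)A$ for all $j$ prime to $N$.
Suppose that $h(d)=f_A(\chi_d)$ takes values in $\{0,\pm1\}$ and that
$h(1)=h(2)=h(3)=0$. Then $A=0$.
\end{lemma}
\proof The divisor $A$ vanishes on elements of order $M$ prime to $3$, since there is a
unit $j$ with $j\equiv1\bmod M$ and $\kappa(j)=-1$. On elements of order $3L$ it is an
integer multiple of $A_L$. By descending induction on the order, $A=\sum_Lb_LA_L$ with
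integers $b_L$. By \eqref{AL},
$$
3h(d)=\sum_Lb_L\,\gamma_L\,\kappa(d/\gamma_L)\,,\qquad\gamma_L=\gcd(d,L)\,.
$$
Suppose that $A\ne0$. By Lemma \ref{indep} there is a least $d\geq1$ with $h(d)\neq0$, and
then $3h(d)=\pm3$. Let $3^a$ be the largest power of $3$ dividing $d$. In every nonzero
term $3^a$ divides $\gamma_L$. So if $d=3^a$, then $d\leq3$.

Otherwise let $p\neq3$ be any prime divisor of $d$, and $p^e$ its largest power dividing
$d$. Subtract from $3h(d)$ the expression $3\kappa(p)h(d/p)$, which is zero. The terms with
$p^e\nmid L$ cancel, and we get
$$
\pm3=\bigl(p-\kappa(p)\bigr)\sum_{L:\ p^e|L}b_L\,\frac{\gamma_L}p\,\kappa(d/\gamma_L)\,.
$$
So $3^ap^{e-1}(p-\kappa(p))$ divides $3$. But $p-\kappa(p)$ equals $3$ for $p=2$ and is at
least $6$ for $p\geq5$. Hence $p=2$, $e=1$, $a=0$, and $d=2$. In both cases $d\leq3$,
contrary to the hypothesis. \qed

\noindent{\it Proof of Proposition \ref{arith}.}\ Put
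$$
Q=\prod_aq_a\,,\qquad D=\sum_a\od{q_a}\,,\qquad \rho(\chi)=\chi(Q)+\frac m2\in\RR/\ZZ\,.
$$
Then $f=f_D$. By the definition of $s$ we have $f(\chi)\equiv m-k(\chi)-2\chi(Q)$ modulo
$2$. Together with $|f|<1$, this congruence determines $f$:
\begin{equation}\label{par}
f(\chi)=s\bigl(\rho(\chi)+\tfrac12\bigr)\quad\mbox{for even}\ k(\chi)\,,\qquad
f(\chi)=s\bigl(\rho(\chi)\bigr)\quad\mbox{for odd}\ k(\chi)\,.
\end{equation}
Put $D_0=\od Q$ for odd $m$ and $D_0=\od{Q^2}-\od Q$ for even $m$. In both cases
$f_{D_0}=s(\rho+\frac12)$. Let $A=D-D_0$. Then $f_A$ vanishes when $k$ is even, and equals
$s(\rho)-s(\rho+\frac12)$ when $k$ is odd.

There is no cancellation in the sum defining $D$. So if $A=0$, then either $m\leq1$ or
$\{q_1,\dots,q_m\}=\{Q^{-1},Q^2\}$, as required. From now on let $A\neq0$.

Let $\Gamma$ be generated by the $q_a$ and $\GG_6$, and let $\GG_N$ be its torsion
subgroup. Almost all characters of $\Gamma$ take irrational values on all elements of
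infinite order. Let $\chi$ be such a character. For $j$ prime to $N$, the character $j\chi$
has the same property and the same kernel, and $\rho(j\chi)=j\rho(\chi)$.

If $k(\chi)$ is odd, then \eqref{par} and the hypothesis give $|s(j\rho(\chi))|<1/2$ for
all these $j$. So $\rho(\chi)$ is rational, since otherwise the points $j\rho(\chi)$ would
be dense. Hence $Q\in\GG_N$ and the order $M$ of $\rho(\chi)$ divides $N$. One of the
points $j\rho(\chi)$ equals $1/M$, and $s(1/M)\geq1/2$ for $M\geq4$. Thus
$\rho(\chi)\in\{0,\frac12,\pm\frac13\}$. We conclude that for almost all $\chi$
\begin{equation}\label{val}
f_A(\chi)=\left\{\begin{array}{rl}
\pm1\,,&\mbox{if}\ k(\chi)\ \mbox{is odd and}\ \rho(\chi)=\pm\frac13\,,\\[1mm]
0\,,&\mbox{otherwise}\,.\end{array}\right.
\end{equation}
In particular $f_A(j\chi)=\kappa(j)f_A(\chi)$, so $j_*A=\kappa(j)A$ by Lemma \ref{indep}.
Taking $j=N+1$, we see that the finite support of $A$ consists of roots of unity. Since
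$A\neq0$, the first case of \eqref{val} does occur, so $Q\in\GG_N$. Therefore all $q_a$ lie
in $\GG_N$, and \eqref{val} holds for every character $\chi_d$.

Write $h(d)=f_A(\chi_d)$. No $q_a$ has order $1$ or $2$, so $h(1)=h(2)=0$. By Lemma
\ref{three}, $h(3)=\eta$ with $\eta=\pm1$, and $\rho(\chi_3)=\eta/3$. Let $r$ be the
$3$-primary component of $\chi_1(Q)$. The $3$-primary component of $\rho(\chi_d)$ is $dr$.
So $3r=\eta/3$, and $r$ has order $9$. By \eqref{val}, if $h(d)\neq0$, then $3\,|\,d$ and
$h(d)=\eta\,\kappa(d/3)$.

By \eqref{AL}, $f_{A_3-A_1}(\chi_d)$ equals $\kappa(d/3)$ if $3\,|\,d$, and $0$ otherwise.
So the divisor $A-\eta(A_3-A_1)$ satisfies all the hypotheses of Lemma \ref{three}, and
$A=\eta(A_3-A_1)$. In particular $h(6)\neq0$. Hence $\rho(\chi_6)=2\rho(\chi_3)-m/2$ equals
$\pm\frac13$, which forces $m$ to be even. Then $3\chi_1(Q)=\eta/3$, so
$Q=e^{2\pi{\rm i}u/9}$ with $\kappa(u)=\eta$. Thus
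$$
A=\od Q+\od{Q^4}+\od{Q^7}-\od{Q^3}\,,\qquad D=A+\od{Q^2}-\od Q=\od{Q^4}+\od{Q^6}\,.
$$
With $\eps=Q^4$ this says that $m=2$ and $\{q_1,q_2\}=\{\eps,\eps^6\}$. \qed

\end{document}
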